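# A short proof of the strain-gradient limit for Volterra dislocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupferman and Maor derived strain-gradient plasticity as the Γ-limit of nonlinear elastic bodies with many Volterra edge dislocations. We give a short, self-contained proof of their theorem in all three energy regimes, including compactness. Both Γ-inequalities come from one explicit field, the sum of the truncated linear strains of the dislocations. The proof also removes the quadratic upper bound on the energy density.

## 1. Introduction

**Previous results.** Garroni, Leoni and Ponsiglione [GLP] obtained strain-gradient plasticity as a Γ-limit of linear elasticity with well-separated edge dislocations. Nonlinear energies were treated by Scardia and Zeppieri [SZ], by Müller, Scardia and Zeppieri [MSZ], and by Ginster [G2]. For linear energies, the separation assumption was removed in certain regimes in [DGP, G1].

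Kupferman and Maor [KM] proved the corresponding theorem for Volterra's model. There the dislocations are encoded in a plastic strain $P$, and the elastic strain is $\nabla f\,P^{-1}$. To my knowledge, theirs is the only proof of this theorem.

Their lower bound embeds a neighbourhood of each core in a model manifold and proves rigidity on dislocated annuli. It then linearizes a nonlinear cell problem by compactness and sums over many annuli. Their upper bound uses a discretization lemma from [GLP], estimates for an elliptic system, a geometric analysis of the resulting cores, and a gluing of local configurations.

**What is new.** Our proof uses none of these steps. Let $G$ be the rescaled strain and $J$ its weak limit. Let $S$ be the rescaled sum of the truncated linear strains of the dislocations.

1. *The lower bound is a single duality inequality.* We test $G$ against the stress of $S+J$. The stress of each dislocation has a stream function, so its pairing with $G$ is determined by the Burgers vector, up to a negligible error.
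2. *The recovery bodies are explicit.* We choose the positions of the dislocations independently at random and write down a plastic strain $P$. A small smooth perturbation of a rotation then has $G=S+J+o(1)$ in $L^2$.
3. *The theorem is slightly stronger.* We drop the assumption $W\lesssim\operatorname{dist}^2(\cdot,SO(2))$, whose relaxation is listed as future work in [KM]. We also allow any limiting ratio between the number of dislocations and $\log(1/\varepsilon)$.

**Tools and credit.** We use basic Sobolev space theory, including the inequalities of Poincaré, Korn and Hardy. The only other external result is the rigidity theorem of Friesecke, James and Müller [FJM], used once, for compactness. It states that on a bounded Lipschitz domain $\Omega$, every $f\in H^1(\Omega;\mathbb R^2)$ admits $U\in SO(2)$ with

$$\|\nabla f-U\|_{L^2}\le C_\Omega\|\operatorname{dist}(\nabla f,SO(2))\|_{L^2}.$$

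The formula for the self-energy as a minimum on the circle is known; see [GLP, CGO]. We rederive it. Stream functions and estimates on circles are standard for vortices [BBH]. Filling the holes before applying rigidity is taken from [KM], in a simplified form. The sampling argument is Maurey's empirical method [P].

## 2. Setting and theorem

**Notation.** Throughout, $\Omega\subset\mathbb R^2$ is a bounded, simply connected Lipschitz domain, and $\mathbb S$ is a lattice in $\mathbb R^2$ with the origin removed. We write $|\cdot|$ for the Euclidean norm of vectors and matrices, and $\|\cdot\|$ for the $L^2$ norm. Fields defined on subsets of $\Omega$ are extended by zero.

For $\zeta:\Omega\to\mathbb R^2$, the matrix $\nabla^\perp\zeta$ has columns $-\partial_2\zeta$ and $\partial_1\zeta$. Thus $\langle\operatorname{curl}G,\zeta\rangle=-\int G:\nabla^\perp\zeta$. In polar coordinates put

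$$\omega=\frac{e_\theta}{2\pi r},\qquad\text{so that}\qquad\operatorname{curl}(b\otimes\omega)=b\,\delta_0 .$$

**Scales.** Let $\varepsilon\to0$. We usually omit the index $\varepsilon$, and constants in $\lesssim$ do not depend on it. Let $n=n_\varepsilon\ge1$ satisfy $n\varepsilon\to0$, and set

$$L=\log\frac1\varepsilon,\qquad h^2=\max\{n^2\varepsilon^2,\ n\varepsilon^2L\},\qquad \kappa_\varepsilon=\frac{n\varepsilon}{h},\qquad\sigma_\varepsilon=\frac{n\varepsilon^2L}{h^2}.$$

Then $h\to0$. We assume that $n/L$ converges in $[0,\infty]$, so that $(\kappa_\varepsilon,\sigma_\varepsilon)$ has a limit $(\kappa,\sigma)$. The subcritical, critical and supercritical regimes of [KM] have $(\kappa,\sigma)=(0,1)$, $(1,1)$ and $(1,0)$, respectively.

**Energy density.** Let $W:\mathbb R^{2\times2}\to[0,\infty]$ be Borel and satisfy:

- **(W1)** $W(UA)=W(A)$ for $U\in SO(2)$, and $W\gtrsim\operatorname{dist}^2(\cdot,SO(2))$.
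- **(W2)** $W(I+A)=Q(A)+o(|A|^2)$, where $Q(A)=\frac12\mathbb CA:A$ with $\mathbb C$ symmetric.
- **(W3)** $W$ is bounded on $\{|A-I|\le1/5\}$.

These conditions follow from those of [KM]. They also allow $W=\infty$ on $\{\det A\le0\}$. By (W1) and (W2), $\mathbb C$ vanishes on skew matrices and $Q(A)\simeq|\operatorname{sym}A|^2$.

**Bodies.** The following are the definitions of [KM], written in the coordinates of $\Omega$.

A *body* is a pair $(M,P)$. Here $M=\Omega\setminus\bigcup_{i=1}^ND_i$, and the *cores* $D_i$ are Jordan domains with disjoint closures in $\Omega$. The field $P:M\to GL(2)$ is smooth and curl-free, and

$$b_i:=\oint_{\partial D_i}P\tau\,ds=\varepsilon v_i,\qquad v_i\in\mathbb S,$$

where $\tau$ is the counterclockwise unit tangent. The lengths $\int|P\dot\gamma|$ define a metric $d_P$. Let $\rho$ be the least $d_P$-distance between two of the curves $\partial\Omega,\partial D_1,\dots,\partial D_N$, with $\rho=1$ if $N=0$.

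One requires that $\rho>20\max_i|b_i|$ and that every core be *regular*. This means that $\partial D_i$ has winding number one and has an annular neighbourhood $C_i\subset M$, the *collar*, which in the metric $d_P$

- is 10-bi-Lipschitz to $\{|b_i|\le r<2|b_i|\}$;
- contains all points at distance less than $|b_i|$ from $\partial D_i$;
- embeds isometrically in the model $\big(\{|b_i|\le r<4|b_i|\},\,I+b_i\otimes\omega\big)$.

A sequence of bodies is *admissible* if:

- **(A1)** $|P|+|P^{-1}|\lesssim1$ and $|\Omega\setminus M|\to0$.
- **(A2)** $|P(x)-I|\lesssim\dfrac{|b_i|}{d_P(x,\partial D_i)+|b_i|}+o(1)$ uniformly on $M$, where $D_i$ is the core nearest to $x$.
- **(A3)** $\|P-I\|_{L^2(M)}\lesssim h$.

Let $\mu$ be a finite $\mathbb R^2$-valued measure on $\Omega$. We write $(M,P)\to\mu$ if the sequence is admissible and

$$T_\varepsilon(\zeta):=\frac1{n\varepsilon}\sum_i\oint_{\partial D_i}\zeta\cdot P\tau\,ds\ \longrightarrow\ \int\zeta\cdot d\mu\qquad\text{for all }\zeta\in C_c(\Omega;\mathbb R^2).$$

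For configurations $f\in H^1(M;\mathbb R^2)$, we write $f\to(J,U)$ if there are rotations $U_\varepsilon\to U$ such that

$$G:=\frac{U_\varepsilon^T\nabla f-P}{h}\rightharpoonup J\quad\text{in }L^2(\Omega).$$

**Energies.** The rescaled energy is

$$E_\varepsilon(f,P)=\frac1{h^2}\int_MW(\nabla fP^{-1})\,|\det P|=\frac1{h^2}\int_MW(I+hGP^{-1})\,|\det P| .$$

The self-energy of one dislocation and its relaxation are

$$\psi(v)=\lim_{\delta\to0}\frac1{\log(1/\delta)}\inf\Big\{\int_{B_1\setminus B_\delta}Q(\beta):\ \beta\in L^2,\ \operatorname{curl}\beta=0,\ \oint_{\partial B_\delta}\beta\tau\,ds=v\Big\},\tag{1}$$

$$\varphi(\xi)=\inf\Big\{\sum_j\lambda_j\psi(v_j):\ \sum_j\lambda_jv_j=\xi,\ \lambda_j\ge0,\ v_j\in\mathbb S\Big\},$$

where the sums are finite. Put $\Phi(\mu)=\int_\Omega\varphi\big(\frac{d\mu}{d|\mu|}\big)\,d|\mu|$ and

$$E_0(J,\mu)=\begin{cases}\displaystyle\int_\Omega Q(J)+\sigma\,\Phi(\mu)&\text{if }\operatorname{curl}J=-\kappa\mu,\\[4pt] \infty&\text{otherwise.}\end{cases}$$

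The constraint implies $\kappa\mu\in H^{-1}(\Omega)$.

**Theorem.**

**(a)** *If $n\lesssim L$ and $\rho\gtrsim\varepsilon^\alpha$ for some $\alpha\in(0,1)$, then an admissible sequence has a subsequence converging to some $\mu$.*

**(b)** *Let $(M,P)\to\mu$. If $E_\varepsilon(f,P)\lesssim1$, then a subsequence of $f$ converges. Whenever $f\to(J,U)$, one has $\operatorname{curl}J=-\kappa\mu$.*

**(c)** *Let $\log n\ll L$ and $|\log\rho|\ll L$. If $(M,P)\to\mu$ and $f\to(J,U)$, then*
$$\liminf E_\varepsilon(f,P)\ge E_0(J,\mu).$$

**(d)** *Let $n\to\infty$ and $\log n\ll L$, and let $\mu$ be a finite measure with $\kappa\mu\in H^{-1}(\Omega)$. There are bodies $(M,P)\to\mu$ with $|\log\rho|\ll L$ and the following property. For every $U\in SO(2)$ and every $J\in L^2$ with $\operatorname{curl}J=-\kappa\mu$, there are $f\to(J,U)$ such that*
$$\limsup E_\varepsilon(f,P)\le E_0(J,\mu).$$

Parts (a)–(d) contain Theorems 6.4, 6.3, 7.1 and 7.6 of [KM], respectively. As there, the bodies in (d) do not depend on $(J,U)$.

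## 3. One linear dislocation

### 3.1 A problem on the circle

Let $\psi_0(v)$ be the infimum of

$$\int_0^{2\pi}Q\big(g\otimes e_r+a(\theta)\otimes e_\theta\big)\,d\theta$$

over $g\in\mathbb R^2$ and $a\in L^2((0,2\pi);\mathbb R^2)$ with $\int a=v$.

This quadratic form is coercive in $(g,a)$. Indeed, the $rr$-entry of the matrix is $g\cdot e_r$, so the integral controls $|g|^2$. It then controls $\int|a|^2$, because $|\operatorname{sym}(a\otimes e_\theta)|^2\ge|a|^2/2$. Hence there is a unique minimizer, linear in $v$, and $\psi_0$ is a positive definite quadratic form.

Put $K_v=(g\otimes e_r+a\otimes e_\theta)/r$. The Euler–Lagrange equations say that

$$r\,(\mathbb CK_v)e_\theta=c\ \text{ is constant},\qquad\int_0^{2\pi}(\mathbb CK_v)e_r\,d\theta=0 .$$

The first is a linear equation for $a(\theta)$ with a smooth positive definite matrix, so $a$ is smooth and periodic. Pairing the two equations with $a$ and $g$ gives $c\cdot v=2\psi_0(v)$.

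The functions $a-v/2\pi$ and $-r(\mathbb CK_v)e_r$ of $\theta$ have mean zero. Let $p$ and $q$ be their periodic primitives of mean zero. Then

$$K_v=v\otimes\omega+\nabla\big(g\log r+p(\theta)\big),\qquad\mathbb CK_v=\nabla^\perp\big(c\log r+q(\theta)\big).$$

By linearity, $g$, $c$, $p$, $q$ and $rK_v$ are all $O(|v|)$.

### 3.2 Truncation

Let $0<4r_0\le R$. Take a radial cutoff $\chi\in C_c^\infty(\{r_0<r<R\};[0,1])$ with $\chi=1$ for $2r_0\le r\le R/2$ and $|\nabla\chi|\lesssim1/r$. Then $\|\nabla\chi\|\lesssim1$, uniformly in $r_0$ and $R$. Define

$$\ell(r)=-\int_r^\infty\chi(t)\frac{dt}t,\qquad w_v=g\,\ell+\chi p,\qquad\zeta_v=c\,\ell+\chi q .$$

The functions $w_v$ and $\zeta_v$ are smooth, supported in $B_R$ and constant on $B_{r_0}$. They satisfy

$$\nabla w_v=\chi\,(K_v-v\otimes\omega)+p\otimes\nabla\chi,\tag{2}$$

$$\nabla^\perp\zeta_v=\chi\,\mathbb CK_v+q\otimes\nabla^\perp\chi,\qquad v\cdot\zeta_v(0)=-2\psi_0(v)\Big(\log\frac R{r_0}+O(1)\Big).\tag{3}$$

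### 3.3 The limit (1) exists and equals $\psi_0$

Fix $v$. The competitor $K_v$ in (1) has energy $\psi_0(v)\log(1/\delta)$. Any better competitor has the form $\beta=K_v+\nabla u$ with $\|\operatorname{sym}\nabla u\|^2\lesssim\log(1/\delta)$.

Korn's constant of $B_1\setminus B_\delta$ is bounded for $\delta\le1/4$. To see this, subtract from $u$ the infinitesimal rigid motion given by Korn's inequality on $B_{2\delta}\setminus B_\delta$. Then cut off in that annulus, extend by zero to $B_\delta$, and apply Korn's inequality on $B_1$.

After subtracting a skew matrix from $\beta$, we may therefore assume $\|\nabla u\|^2\lesssim\log(1/\delta)$. Take $r_0=\delta$ and $R=1$. The field $\nabla^\perp\zeta_v$ is divergence-free and compactly supported in the annulus, so it is orthogonal to $\nabla u$. Convexity and (3) give

$$\int Q(\beta)\ge\int\chi\,Q(K_v)+\int\chi\,\mathbb CK_v:\nabla u\ge\psi_0(v)\log\tfrac1\delta-O\Big(\sqrt{\log\tfrac1\delta}\Big).$$

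Thus $\psi=\psi_0$.

### 3.4 The relaxation

By definition, $\varphi$ is the gauge of the convex hull of $\{v/\psi(v):v\in\mathbb S\}$. These points are symmetric about the origin, span the plane, and tend to $0$ as $|v|\to\infty$. Their convex hull is therefore a symmetric polygon, and $\varphi$ is a norm. Clearly $\varphi\le\psi$ on $\mathbb S$.

Decomposing $\xi$ along two adjacent vertices of the polygon gives a finite set $\mathbb S_0\subset\mathbb S$ and continuous functions $\lambda_v\ge0$ with

$$\xi=\sum_{v\in\mathbb S_0}\lambda_v(\xi)\,v,\qquad\varphi(\xi)=\sum_{v\in\mathbb S_0}\lambda_v(\xi)\,\psi(v).\tag{4}$$

Finally, $\Phi$ is the total variation with respect to the norm $\varphi$. It is therefore lower semicontinuous under convergence in distributions.

## 4. Compactness

Let $(M,P)$ be admissible. Choose points $x_i\in D_i$, and put

$$\omega_i=\omega(\cdot-x_i),\qquad\mu_\varepsilon=\frac1n\sum_iv_i\delta_{x_i}.$$

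Every point of $C_i$ lies within $d_P$-distance $10|b_i|<\rho/2$ of $\partial D_i$, so the collars are disjoint. By (A1), Euclidean lengths and $P$-lengths are comparable. The bi-Lipschitz parametrization of $C_i$ therefore gives two facts.

- The length of $\partial D_i$, the diameter of $D_i\cup C_i$ and the Poincaré constant of $C_i$ are $\lesssim|b_i|$.
- There is a Lipschitz cutoff $\eta_i$, supported in $D_i\cup C_i$ and equal to $1$ near $\overline{D_i}$, with $|\nabla\eta_i|\lesssim1/|b_i|$.

**Lemma 1.**

1. *We have $\sum_i|b_i|^2\lesssim h^2$, and $T_\varepsilon-\mu_\varepsilon\to0$ in distributions.*
2. *If $\rho\gg hL$, there is $R\simeq\rho$ such that the discs $B_R(x_i)$ are disjoint and contained in $\Omega$, and*
$$\log\frac R{hL}\ \sum_i|b_i|^2\lesssim h^2.$$
3. *Let $\zeta$ be Lipschitz, compactly supported in $\Omega$, and constant near each $\overline{D_i}$. Then the rescaled strain of any configuration satisfies*
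$$\int G:\nabla^\perp\zeta=\frac1h\sum_ib_i\cdot\zeta(x_i).\tag{5}$$

*Proof.* 1. Let $\Psi$ parametrize $C_i$. The circulation of $P-I$ along each curve $\Psi(\partial B_r)$ is $\pm b_i$. By Cauchy–Schwarz,

$$\frac{|b_i|^2}r\lesssim\int_{\partial B_r}|P-I|^2\circ\Psi\,ds .\tag{6}$$

Integrating over $|b_i|<r<2|b_i|$ gives $|b_i|^2\lesssim\int_{C_i}|P-I|^2$. Now sum over $i$ and use (A3). It follows that, for $\zeta\in C_c^\infty$,

$$\Big|T_\varepsilon(\zeta)-\int\zeta\cdot d\mu_\varepsilon\Big|\lesssim\frac1{n\varepsilon}\sum_i|b_i|^2\lesssim\frac{h^2}{n\varepsilon}=\max\{n\varepsilon,\varepsilon L\}\to0 .$$

2. The shortest segment joining two different boundary curves runs inside $M$, so its length is $\gtrsim\rho$. Since $\operatorname{diam}D_i\lesssim h$, this gives $R$. The circles $\partial B_r(x_i)$ with $hL<r<R$ lie in $M$ and enclose only the core $D_i$. Integrate (6) over these radii, with $\Psi$ the translation by $x_i$, and sum.

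3. The field $P-\sum_ib_i\otimes\omega_i$ is curl-free and has no circulation, so it is a gradient in $M$. Hence $hG+\sum_ib_i\otimes\omega_i$ is a gradient too. It is orthogonal to $\nabla^\perp\zeta$, which is divergence-free and compactly supported in the interior of $M$. Now use $\operatorname{curl}\omega_i=\delta_{x_i}$. ∎

**Proof of (a).** Here $h\lesssim\varepsilon L$, so $\rho\gg hL$ and $\log(R/hL)\gtrsim L$. Lemma 1 gives $\sum|b_i|^2\lesssim h^2/L\lesssim n\varepsilon^2$. Since $|b_i|\gtrsim\varepsilon$, we get $\sum|b_i|\lesssim n\varepsilon$. Thus the measures $T_\varepsilon$ have bounded mass, and a subsequence converges. ∎

**Proof of (b).** Suppose $E_\varepsilon(f,P)\lesssim1$. By (W1), (A1) and (A3),

$$\int_M\operatorname{dist}^2(\nabla f,SO(2))\lesssim h^2.$$

Let $f_i$ be the mean of $f$ on $C_i$. Fill the holes by setting $\tilde f=f+\sum_i\eta_i(f_i-f)\in H^1(\Omega)$. The cores and collars have total area $\lesssim\sum|b_i|^2\lesssim h^2$. By Poincaré's inequality,

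$$\|\nabla\tilde f-\nabla f\|^2\lesssim\sum_i\int_{C_i}|\nabla f|^2\lesssim\sum_i\int_{C_i}\big(1+\operatorname{dist}^2(\nabla f,SO(2))\big)\lesssim h^2 .$$

Hence $\int_\Omega\operatorname{dist}^2(\nabla\tilde f,SO(2))\lesssim h^2$. The rigidity theorem and (A3) give rotations $U_\varepsilon$ with $\|\nabla f-U_\varepsilon P\|\lesssim h$. So $G$ is bounded in $L^2$, and a subsequence of $f$ converges.

Now let $f\to(J,U)$ and $\zeta\in C_c^\infty(\Omega;\mathbb R^2)$. The function $\tilde\zeta=\zeta+\sum_i\eta_i(\zeta(x_i)-\zeta)$ has uniformly bounded gradient, and it equals $\zeta$ outside a set of area $\lesssim h^2$. So $\nabla\tilde\zeta\to\nabla\zeta$ in $L^2$. By (5),

$$\int G:\nabla^\perp\tilde\zeta=\kappa_\varepsilon\int\zeta\cdot d\mu_\varepsilon.$$

In the limit this reads $\operatorname{curl}J=-\kappa\mu$. ∎

## 5. The singular field

From now on $\log n\ll L$, so that $hL=\varepsilon^{1+o(1)}$. Consider points $x_i$, vectors $b_i=\varepsilon v_i$ and a radius $R$ such that

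$$|\log R|\ll L,\qquad\text{the discs }B_R(x_i)\subset\Omega\text{ are disjoint},\qquad\sum_i|b_i|^2\lesssim\frac{h^2}L.\tag{7}$$

Use the truncation of §3.2 with $r_0=hL$, so that $\log(R/r_0)=L+o(L)$. Write $\chi_i,K_i,w_i,\zeta_i,p_i,q_i$ for the objects of §3 with $v=v_i$, centred at $x_i$. Define

$$S=-\frac\varepsilon h\sum_i\chi_iK_i,\qquad s_\varepsilon=\frac{\varepsilon^2L}{h^2}\sum_i\psi(v_i)=\frac{\sigma_\varepsilon}n\sum_i\psi(v_i),\qquad\Omega'=\Omega\setminus\bigcup_iB_{hL}(x_i).$$

The field $S$ vanishes outside $\Omega'$, and $s_\varepsilon\lesssim1$ by (7).

**Lemma 2.** *Under (7), we have $|\Omega\setminus\Omega'|\to0$, $hS\to0$ uniformly, and $S\rightharpoonup0$ in $L^2$. For every $J\in L^2$,*

$$\int Q(S+J)=s_\varepsilon+\int Q(J)+o(1).\tag{8}$$

*Proof.* Since the discs are disjoint, $NR^2\lesssim1$. Hence $|\Omega\setminus\Omega'|\lesssim(hL/R)^2\to0$. From $|K_v|\lesssim|v|/r$, (7) and Cauchy–Schwarz,

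$$h|S|\lesssim\frac{\max_i|b_i|}{hL}\to0,\qquad\|S\|^2\lesssim\frac L{h^2}\sum_i|b_i|^2\lesssim1,\qquad\|S\|_{L^1}\lesssim\frac Rh\sum_i|b_i|\lesssim L^{-1/2}.$$

Thus $S\rightharpoonup0$, and the cross term in (8) tends to zero. Finally,

$$\int Q(S)=\frac{\varepsilon^2}{h^2}\sum_i\psi(v_i)\int_0^\infty\chi^2\,\frac{dr}r=s_\varepsilon+o(1).\qquad∎$$

Both bounds also use the following consequence of (W2):

$$W(I+AP^{-1})\,|\det P|=Q(A)+o(|A|^2)\qquad\text{as }(A,P)\to(0,I).\tag{9}$$

## 6. The lower bound

The next inequality holds for arbitrarily large strains $A$. Only the test matrix $B$ has to be small.

**Lemma 3.** *For every $\gamma>0$ there is $\delta>0$ such that, for all matrices $A,B,P$ with $|B|+|P-I|\le\delta$,*

$$W(I+AP^{-1})\,|\det P|\ \ge\ \mathbb CB:A-Q(B)-\gamma|A|^2 .$$

*Proof.* By (9), there is $\delta_0\in(0,1)$ such that the left side is at least $Q(A)-\gamma|A|^2$ whenever $|A|,|P-I|\le\delta_0$. Since $Q(A-B)\ge0$, this proves the claim for $|A|\le\delta_0$. Choose $\delta\le\delta_0$ so that $|B|\le\delta$ implies $|\mathbb CB|\le\gamma\delta_0$. Then for $|A|>\delta_0$ the right side is at most $0$. ∎

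**Proof of (c).** By (b), $\operatorname{curl}J=-\kappa\mu$. By Lemma 1, (7) holds with $R\simeq\rho$. The sequence $G$ is bounded in $L^2$, since it converges weakly.

The cores have diameter $\lesssim h$, so $\sum_i\zeta_i$ is constant near each of them. By (3) and (5),

$$\int\mathbb CS:G=-\frac{\varepsilon^2}{h^2}\sum_iv_i\cdot\zeta_i(x_i)+\frac\varepsilon h\int G:\sum_iq_i\otimes\nabla^\perp\chi_i .$$

By (3), the first term is $2s_\varepsilon+o(1)$. The summands of the second have disjoint supports, and $\|\nabla\chi\|\lesssim1$. Its absolute value is therefore $\lesssim h^{-1}(\sum|b_i|^2)^{1/2}\lesssim L^{-1/2}$. Hence

$$\int\mathbb CS:G=2s_\varepsilon+o(1).\tag{10}$$

Take the test field

$$Y=S+J\,\mathbf 1_{\Omega'\cap\{|J|\le h^{-1/2}\}}.$$

It vanishes outside $\Omega'$. Moreover, $hY\to0$ uniformly and $Y-S\to J$ in $L^2$. Points of $\Omega'$ are at distance $\gtrsim hL$ from the cores, and $|b_i|\lesssim h$. So $P\to I$ uniformly on $\Omega'$, by (A2).

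Integrate Lemma 3 over $\Omega'$ with $A=hG$ and $B=hY$. Using (10) and (8),

$$\begin{aligned}E_\varepsilon(f,P)&\ge\int\mathbb CY:G-\int Q(Y)-\gamma\|G\|^2\\&=\Big(2s_\varepsilon+2\int Q(J)\Big)-\Big(s_\varepsilon+\int Q(J)\Big)-\gamma\|G\|^2+o(1).\end{aligned}$$

Since $\psi\ge\varphi$ on $\mathbb S$, we have $s_\varepsilon\ge\sigma_\varepsilon\Phi(\mu_\varepsilon)$. Since $\mu_\varepsilon\to\mu$ in distributions, $\liminf s_\varepsilon\ge\sigma\Phi(\mu)$. Let $\varepsilon\to0$ and then $\gamma\to0$. ∎

## 7. The upper bound

We now prove (d). Fix $J_0\in L^2$ with $\operatorname{curl}J_0=-\kappa\mu$. For a vector measure $m$, write $m*\omega=\int dm(y)\otimes\omega(\cdot-y)$. The curl of this field is $m$. All norms below are taken over $\Omega$ unless indicated.

### Step 1: Smoothing

*There are $m_k\in C_c^\infty(\Omega;\mathbb R^2)$ and $u_k\in C^\infty(\overline\Omega;\mathbb R^2)$ such that*

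$$m_k\to\mu\ \text{in distributions},\qquad\Phi(m_k)\le\Phi(\mu),\qquad\nabla u_k-\kappa\,m_k*\omega\to J_0\ \text{in }L^2.\tag{11}$$

Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Take $\vartheta_k\in C_c^\infty(\Omega;[0,1])$ with $\vartheta_k=1$ on $\{d\ge1/k\}$ and $|\nabla\vartheta_k|\lesssim k$. Hardy's inequality states that $\|\zeta/d\|\lesssim\|\nabla\zeta\|$ on $H_0^1(\Omega)$. It shows that multiplication by $\vartheta_k$ is uniformly bounded on $H_0^1$, and hence on $H^{-1}$. As $L^2$ is dense in $H^{-1}$, it follows that $\vartheta_k\kappa\mu\to\kappa\mu$ in $H^{-1}$.

Let $m_k$ be a sufficiently fine mollification of $\vartheta_k\mu$. Then $m_k\to\mu$ in distributions, and $\Phi(m_k)\le\Phi(\mu)$ by convexity. Moreover,

$$\operatorname{curl}(J_0+\kappa\,m_k*\omega)=\kappa(m_k-\mu)\to0\quad\text{in }H^{-1}.$$

Since $\Omega$ is simply connected, every $X\in L^2$ has the form $\nabla u+\nabla^\perp z$, where $u\in H^1$ and $z\in H_0^1$ solves $\Delta z=\operatorname{curl}X$. So the $L^2$-distance from $J_0+\kappa\,m_k*\omega$ to the gradients tends to zero. Density of $C^\infty(\overline\Omega)$ in $H^1$ gives $u_k$.

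### Step 2: Sampling the dislocations

For $v\in\mathbb S_0$ write $\lambda_v(m_k)=t_v\nu_v$. Here $t_v\ge0$ is a number, and $\nu_v$ is a bounded probability density with compact support in $\Omega$, chosen arbitrarily if $t_v=0$. By (4),

$$m_k=\sum_vt_v\nu_v\,v,\qquad\sum_vt_v\psi(v)\le\Phi(\mu).$$

Let $k=k(\varepsilon)\to\infty$ so slowly that $(\kappa_\varepsilon-\kappa)\|m_k*\omega\|\to0$ and, for small $\varepsilon$ and all $v\in\mathbb S_0$,

$$\|\nu_v\|_\infty+\|\nabla u_k\|_\infty+\operatorname{dist}(\operatorname{supp}\nu_v,\partial\Omega)^{-1}\le n .$$

For each $v\in\mathbb S_0$, draw $\lfloor nt_v\rfloor+1$ points with law $\nu_v$, all independently, and label them with $v$. This gives $N\lesssim n$ pairs $(x_i,v_i)$ with $|b_i|\simeq\varepsilon$. For every outcome,

$$s_\varepsilon\le\sigma_\varepsilon\Phi(\mu)+O(1/n).\tag{12}$$

Put

$$R=n^{-2},\qquad\bar\omega=\omega\,\mathbf 1_{\{r>R\}},\qquad F=\frac1n\sum_iv_i\otimes\bar\omega(\cdot-x_i).$$

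We have $\|\bar\omega(\cdot-y)\|^2\lesssim\log n$ for all $y\in\Omega$. By independence, $\mathbb E\|F-\mathbb EF\|^2\lesssim(\log n)/n$. The rounding error is $\|\mathbb EF-m_k*\bar\omega\|\lesssim\sqrt{\log n}/n$. The truncation error is $|m_k*(\omega-\bar\omega)|\le R\|m_k\|_\infty\lesssim1/n$. Altogether,

$$\mathbb E\|F-m_k*\omega\|^2\lesssim\frac{\log n}n .$$

The probability that some two points lie within distance $2R$ is $\lesssim N^2\cdot nR^2\lesssim1/n$. By Markov's inequality, we can therefore fix outcomes for which the discs $B_R(x_i)$ are disjoint and $\|F-m_k*\omega\|\to0$.

These discs lie in $\Omega$, and $\sum|b_i|^2\lesssim n\varepsilon^2\le h^2/L$. So (7) holds. By (11) and the choice of $k$,

$$\nabla u_k-\kappa_\varepsilon F\to J_0\quad\text{in }L^2 .\tag{13}$$

Also $\|\mu_\varepsilon*\omega-F\|_{L^1}\lesssim R$, so $(\mu_\varepsilon-m_k)*\omega\to0$ in $L^1$. Taking the curl shows that $\mu_\varepsilon\to\mu$ in distributions.

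### Step 3: The bodies

Let $D_i=B_{|b_i|}(x_i)$ and $M=\Omega\setminus\bigcup_iD_i$. Set

$$P^0=I+\sum_i\big(b_i\otimes\omega_i+\varepsilon\nabla w_i\big)-h\nabla u_k .$$

This field is smooth and curl-free on $M$, with circulations $b_i$. We make a negligible correction so that it equals the model field near each core.

On $B_R(x_i)$, the smooth curl-free field $\sum_{j\ne i}b_j\otimes\omega_j-h\nabla u_k$ is a gradient $\nabla z_i$ with $z_i(x_i)=0$. It satisfies

$$|\nabla z_i|\lesssim n\varepsilon/R+nh\lesssim n^2h\to0.$$

The same bound holds for $|P^0-I|$ outside the discs $B_R(x_i)$. Take smooth cutoffs $\tilde\eta_i$, equal to $1$ on $B_{4|b_i|}(x_i)$ and supported in $B_{5|b_i|}(x_i)$, with $|\nabla\tilde\eta_i|\lesssim1/\varepsilon$. Define

$$P=P^0-\sum_i\nabla(\tilde\eta_iz_i).$$

The correction is $O(n^2h)$ and is supported on a set of area $\lesssim n\varepsilon^2$. Hence $\|P-P^0\|\lesssim n^{5/2}\varepsilon h=o(h)$.

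The term $\varepsilon\nabla w_i$ vanishes on $B_{hL}(x_i)$ and outside $B_R(x_i)$. By (2) it is $O(\varepsilon/hL)=o(1)$. Therefore

$$P=I+b_i\otimes\omega_i\quad\text{on }B_{4|b_i|}(x_i)\setminus D_i,\tag{14}$$

$$P=I+\sum_ib_i\otimes\omega_i\,\mathbf 1_{B_R(x_i)}+o(1)\quad\text{uniformly on }M.\tag{15}$$

*Geometric conditions.* By (15), $|P-I|\le\frac1{2\pi}+o(1)\le\frac16$. So $P$-lengths and Euclidean lengths agree up to a factor $6/5$. This gives (A1) and $R\lesssim\rho\lesssim1$. In particular $|\log\rho|\ll L$ and $\rho>20\max|b_i|$.

Condition (A2) also follows from (15). Indeed, all $|b_j|$ are comparable to $\varepsilon$, and $d_P(x,\partial D_i)+\varepsilon\lesssim|x-x_i|$ on $B_R(x_i)\setminus D_i$.

For regularity of the cores, take $C_i=B_{3|b_i|}(x_i)\setminus D_i$. By (14) this is a piece of the model, and $P\tau$ turns once along $\partial D_i$. Points of $M\setminus C_i$ are at $d_P$-distance at least $\frac53|b_i|$ from $\partial D_i$. The radial map $r\mapsto(r+|b_i|)/2$ takes $C_i$ onto $\{|b_i|\le r<2|b_i|\}$. Its bi-Lipschitz constant is at most $\frac65\cdot2\cdot\frac\pi2<10$, where $\frac\pi2$ compares path distance with chord length in an annulus.

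*The $L^2$ expansion.* By (2),

$$b_i\otimes\omega_i+\varepsilon\nabla w_i=\varepsilon\chi_iK_i+b_i\otimes\bar\omega(\cdot-x_i)+X_i,$$

where

$$X_i=(1-\chi_i)\mathbf 1_{B_R(x_i)}\,b_i\otimes\omega_i+\varepsilon\,p_i\otimes\nabla\chi_i .$$

With $r=|x-x_i|$, we have $|X_i|\lesssim\varepsilon/r$. On $M$, the field $X_i$ vanishes unless $|b_i|\le r\le2hL$ or $R/2\le r\le R$. Hence

$$\Big\|\sum_iX_i\Big\|_{L^2(M)}^2\lesssim n\varepsilon^2\Big(1+\log\frac{hL}\varepsilon\Big)=o(n\varepsilon^2L)=o(h^2).$$

Together with (13), this gives

$$\frac{I-P}h=S-\kappa_\varepsilon F+\nabla u_k+o(1)=S+J_0+o(1)\quad\text{in }L^2(M).\tag{16}$$

In particular (A3) holds, and the sequence is admissible. By Lemma 1 and Step 2, $T_\varepsilon\to\mu$ in distributions. The mass of $T_\varepsilon$ is $\lesssim N/n\lesssim1$, so $(M,P)\to\mu$.

### Step 4: The configurations

Let $U\in SO(2)$ and $\operatorname{curl}J=-\kappa\mu$. Then $J-J_0=\nabla y$ for some $y\in H^1(\Omega;\mathbb R^2)$. Choose $y_\varepsilon\in C^\infty(\overline\Omega;\mathbb R^2)$ converging to $y$ in $H^1$ so slowly that $h\|\nabla y_\varepsilon\|_\infty\to0$. Set

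$$f(x)=U\big(x+h\,y_\varepsilon(x)\big),\qquad U_\varepsilon=U.$$

On $M$ we have $hG=I-P+h\nabla y_\varepsilon$. By (16) and $|\Omega\setminus M|\to0$,

$$G=S+J+o(1)\quad\text{in }L^2(\Omega).$$

Lemma 2 now gives $f\to(J,U)$. It also gives $\int_{\Omega\setminus\Omega'}|G|^2\to0$, since $S$ vanishes on $\Omega\setminus\Omega'$ and the area of this set tends to zero.

On $M$ we have $|hG|\le\frac1{2\pi}+o(1)\le\frac16$, and hence $|hGP^{-1}|\le\frac15$. By (W2) and (W3), $W(I+hGP^{-1})\lesssim h^2|G|^2$. So $M\setminus\Omega'$ contributes $o(1)$ to the energy.

On $\Omega'$, (15) shows that $P\to I$ and $hG\to0$ uniformly. By (9), (8) and (12),

$$E_\varepsilon(f,P)=\int Q(G)+o(1)=\int Q(J)+s_\varepsilon+o(1)\le\int Q(J)+\sigma\Phi(\mu)+o(1).$$

This proves (d) and completes the proof of the theorem. ∎
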